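\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{{\mathcal E}}
\newcommand{\Je}{{\mathfrak J}_e}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[One-sided ideals and norming functionals]
{One-sided ideals, complete isometries and norming functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher characterized the left ideals of $C^*$-algebras as the
operator algebras with a right contractive approximate identity
which are completely isometric to a ternary ring of operators.
He also proved a Banach-Stone theorem for operator algebras with
such an approximate identity.  We give short proofs of both
theorems, without injective envelopes, dilations, or extension
theorems for completely bounded maps.  The characterization comes
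from applying the Hahn-Banach theorem to a single $2 \times 2$
matrix.  Repeating this step produces the left ideal envelope, and
with it all cases of the Banach-Stone theorem at once.
\end{abstract}

\maketitle

\section{Introduction and notation}

A closed left ideal of a $C^*$-algebra carries two structures.  It
is an operator algebra with a right contractive approximate identity
(r.c.a.i.), and it is a ternary ring of operators (TRO), being
closed under the product $ab^*c$.  Blecher proved a strong converse
\cite[Theorem 2.18]{B}: if an operator algebra with r.c.a.i.\ is
merely linearly completely isometric to a TRO, then it is isomorphic
to a left ideal for both structures simultaneously.  In the same
paper he proved a Banach-Stone theorem \cite[\S 3]{B}: a surjective
linear complete isometry between operator algebras with r.c.a.i.\ is
a homomorphism followed by right multiplication by a partial
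isometry.  Our purpose is to give elementary proofs of these two
theorems.

In each theorem the difficulty is to pass from matrix norms to
products.  We shall see that it is enough to establish the inequality
\begin{equation} \label{key}
\Vert a y^* b - c \Vert \; \leq \;
\Vert \sigma(a) \sigma(y)^* \sigma(b) - \sigma(c) \Vert ,
\qquad a, b, c, y \in X ,
\end{equation}
for every linear complete isometry $\sigma : X \rightarrow B(K)$.
Here $X$ is either a TRO, or an operator algebra sitting in its left
ideal envelope.

The inequality is a consequence of Hamana's theorem on the triple
envelope \cite{Ham}, and that theorem carries the weight of the
proofs in \cite{B} and in the companion paper of Blecher and Kaneda
\cite{BK}.  The route goes through the Paulsen system, Arveson's
extension theorem, minimal projections and rigidity, and the
Choi-Effros product (see \cite{BLM}).  The later treatments of
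Banach-Stone theorems by Kaneda and Paulsen \cite{KP}, and of
one-sided ideals by Kaneda \cite{Kan}, also work in the injective
envelope.  One may instead construct envelopes from the maximal
dilations of Dritschel and McCullough \cite{DM}, which again uses
Arveson's theory.  We use none of this, and prove \eqref{key}
directly from the functionals that norm the matrix
$$\left[ \begin{array}{cc} w & \eps a \\ \eps b & 0 \end{array} \right] .$$

Several of our ingredients are old.  Lemma \ref{tang} is a known
fact from the theory of bounded symmetric domains, an infinitesimal
form of the M\"obius transformations studied by Harris \cite{Har}.
Arazy and Solel \cite{AS} applied the associated vector fields to
isometries of nonselfadjoint algebras.  Neal and Russo \cite{NR}
combined them with $2 \times 2$ matrices to recover the product of a
unital operator algebra, and theirs is the closest approach to ours
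that we know.  Products are also detected by norms of block matrices
in work of Blecher and Neal \cite{BN}.  Lemma \ref{star} is part of
\cite[Lemma 2.9]{B}, and the map $\pi$ of Proposition \ref{pi},
with the identities it satisfies, is from \cite[Theorem 2.3]{BK}.
What we have not found elsewhere are the proofs of Proposition
\ref{tro} and Lemma \ref{iter}, which replace Hamana's theory.

The paper is arranged as follows.  In \S 2 we prove \eqref{key} for
TRO's and characterize left ideals.  In \S 3 we iterate the argument
to construct the left ideal envelope and prove \eqref{key} there.
In \S 4 we deduce the Banach-Stone theorem.  We do not discuss the
multiplier algebras of \cite[\S 4]{B}.

We close this section with our conventions.  An operator algebra is
an algebra with matrix norms which admits a completely isometric
homomorphism into some $B(K)$.  Operator algebras, TRO's and ideals
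are complete.  A r.c.a.i.\ for $A$ is a net $(e_t)$ of contractions
in $A$ with $a e_t \rightarrow a$ for all $a \in A$.  For sets of
operators, $XY$ denotes the closed span of the products $xy$.  A TRO
is a closed subspace $Z \subset B(H)$ with $Z Z^* Z \subset Z$
(rectangular TRO's are included, as corners).  Then $Z Z^*$ is a
$C^*$-algebra.  A {\em triple morphism} is a linear map preserving
$ab^*c$.  An {\em ideal homomorphism} of a left ideal $J$ is the
restriction to $J$ of a $*$-homomorphism of $J J^*$.  We write
$p \oplus q$ for the diagonal matrix with entries $p, q$.  Apart
from basic functional analysis we use only textbook facts on
$C^*$-algebras and their second duals, such as the existence of a
r.c.a.i.\ in every closed left ideal \cite[Theorem 3.1.2]{Mur}.

\section{Lemmata, and the characterization of left ideals}

\begin{lemma} \label{tang}
Let $C$ be a unital $C^*$-algebra, let $x \in C$, and let $F$ be a
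contractive linear functional on $C$ with $F(x) = \Vert x \Vert$.
Then $F(x y^* x) = \Vert x \Vert^2 \, \overline{F(y)}$ for all
$y \in C$.
\end{lemma}

\begin{proof}
We may assume that $\Vert x \Vert = 1$.  For real $s$ put
$z = x + s(y - x y^* x)$.  Comparing the terms of order $0$ and $1$
in $s$ gives
$$1 - z^* z = (1 - s x^* y)(1 - x^* x)(1 - s x^* y)^* + O(s^2) .$$
The product on the right is positive, so
$$1 + s \, {\rm Re} \, F(y - x y^* x) = {\rm Re} \, F(z)
\leq \Vert z \Vert \leq 1 + O(s^2) .$$
As $s$ may have either sign,
${\rm Re} \, F(x y^* x) = {\rm Re} \, F(y)$.  Replacing $y$ by $iy$
gives ${\rm Im} \, F(x y^* x) = - {\rm Im} \, F(y)$.
\end{proof}

\begin{lemma} \label{bord}
Let $w, a, b$ lie in a unital $C^*$-algebra $C$, let $\eps > 0$, and
put
$$x = \left[ \begin{array}{cc} w & \eps a \\ \eps b & 0
\end{array} \right] .$$
If $F$ is a contractive functional on $M_2(C)$ with
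$F(x) = \Vert x \Vert$, then
\begin{gather}
\eps^2 F(a y^* b \oplus 0) = \Vert x \Vert^2 \,
\overline{F(0 \oplus y)} \qquad (y \in C), \label{b1} \\
\bigl| F(w \oplus 0) - \Vert w \Vert \bigr| \leq
2 \eps \max \{ \Vert a \Vert , \Vert b \Vert \} . \label{b2}
\end{gather}
\end{lemma}

\begin{proof}
We have $x (0 \oplus y)^* x = \eps^2 (a y^* b \oplus 0)$, so that
\eqref{b1} follows from Lemma \ref{tang}.  Both $F(w \oplus 0)$ and
$\Vert w \Vert$ differ from $\Vert x \Vert$ by at most
$\Vert x - (w \oplus 0) \Vert =
\eps \max \{ \Vert a \Vert , \Vert b \Vert \}$, which gives
\eqref{b2}.
\end{proof}

The point of \eqref{b1} is that its right side involves no product
of operators.  It is therefore unaffected by a complete isometry.

\begin{proposition} \label{tro}
If $X \subset B(H)$ is a TRO, then every linear complete isometry
$\sigma : X \rightarrow B(K)$ satisfies \eqref{key}.
\end{proposition}

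\begin{proof}
Put $w = a y^* b - c \in X$, and let $x \in M_2(X)$ be as in Lemma
\ref{bord}.  By the Hahn-Banach theorem there is a contractive
functional $F$ on $M_2(B(H))$ with $F(x) = \Vert x \Vert$, and then a
contractive functional $G$ on $M_2(B(K))$ with
$G \circ \sigma_2 = F$ on $M_2(X)$.  Here $\sigma_2$ is $\sigma$
applied entrywise.  Thus
$G(\sigma_2(x)) = \Vert x \Vert = \Vert \sigma_2(x) \Vert$, and
\eqref{b1} applies to both $F$ and $G$.  Since
$F(0 \oplus y) = G(0 \oplus \sigma(y))$, we obtain
$$F(a y^* b \oplus 0) = G(\sigma(a) \sigma(y)^* \sigma(b) \oplus 0) .$$
Subtracting $F(c \oplus 0) = G(\sigma(c) \oplus 0)$ gives
$$| F(w \oplus 0) | \leq
\Vert \sigma(a) \sigma(y)^* \sigma(b) - \sigma(c) \Vert .$$
Now let $\eps \rightarrow 0$ and use \eqref{b2}.
\end{proof}

We next bring in the approximate identity.

\begin{lemma} \label{star}
If $(e_t)$ is a r.c.a.i.\ for a subalgebra $A$ of a $C^*$-algebra,
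then $a e_t^* \rightarrow a$ for all $a \in A$.
\end{lemma}

\begin{proof}
Since $(1 - e_t^*)(1 - e_t) \leq (1 - e_t) + (1 - e_t)^*$, we have
$\Vert a - a e_t^* \Vert^2 \leq
2 \Vert a - a e_t \Vert \, \Vert a \Vert$.
\end{proof}

\begin{proposition} \label{pi}
Let $A \subset B(K)$ be an operator algebra with r.c.a.i.\ $(e_t)$.
Let $\varphi : A \rightarrow B(H)$ be a linear complete isometry
whose inverse satisfies \eqref{key}, that is,
\begin{equation} \label{key2}
\Vert \varphi(a) \varphi(y)^* \varphi(b) - \varphi(c) \Vert \leq
\Vert a y^* b - c \Vert , \qquad a, b, c, y \in A .
\end{equation}
Then $\pi(a) = \lim_t \varphi(a) \varphi(e_t)^*$ exists in norm,
$\pi$ is a completely isometric homomorphism, and for $a, b \in A$,
\begin{equation} \label{ids}
\pi(a) \varphi(b) = \varphi(ab) , \qquad
\pi(a) \pi(b)^* = \varphi(a) \varphi(b)^* .
\end{equation}
\end{proposition}

\begin{proof}
Put $d = e_s - e_t$.  By the $C^*$-identity and \eqref{key2} with
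$c = 0$,
$$\Vert \varphi(a) \varphi(d)^* \Vert^2 \leq
\Vert \varphi(a) \varphi(d)^* \varphi(d) \Vert \, \Vert a \Vert \leq
2 \Vert a d^* \Vert \, \Vert a \Vert .$$
So by Lemma \ref{star} the net defining $\pi(a)$ is Cauchy.  Since
$a e_t^* b \rightarrow ab$, taking $y = e_t$ and $c = ab$ in
\eqref{key2} gives the first identity in \eqref{ids}.  Hence
\begin{align*}
\pi(a) \pi(b) & = \lim_t \pi(a) \varphi(b) \varphi(e_t)^*
= \lim_t \varphi(ab) \varphi(e_t)^* = \pi(ab) , \\
\pi(a) \pi(b)^* & = \lim_t \pi(a) \varphi(e_t) \varphi(b)^*
= \lim_t \varphi(a e_t) \varphi(b)^* = \varphi(a) \varphi(b)^* .
\end{align*}
The last identity passes to matrices over $A$, so $\pi$ is
completely isometric by the $C^*$-identity.
\end{proof}

We can now prove the characterization.

\begin{theorem}[Blecher] \label{main}
Let $A$ be an operator algebra, and let $\varphi$ be a linear
complete isometry of $A$ onto a TRO $Z$.  Give $A$ the triple product
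$\{ a, b, c \} = \varphi^{-1}(\varphi(a) \varphi(b)^* \varphi(c))$.
The following are equivalent:
\begin{itemize}
\item [(i)] $A$ has a r.c.a.i.;
\item [(ii)] $A$ has a r.c.a.i.\ $(e_t)$ with
$\{ a, e_t, b \} \rightarrow ab$ for all $a, b \in A$;
\item [(iii)] there is a complete isometry of $A$ onto a left ideal
of a $C^*$-algebra which is both a homomorphism and a triple
morphism.
\end{itemize}
\end{theorem}

\begin{proof}
Plainly (ii) implies (i), and so does (iii), because left ideals have
a r.c.a.i.  Assume (i), and represent $A$ as a subalgebra of $B(K)$.
Proposition \ref{tro}, applied to $\varphi^{-1}$, shows that
\eqref{key2} holds.  So Proposition \ref{pi} provides a completely
isometric homomorphism $\pi : A \rightarrow Z Z^*$, and the first
identity in \eqref{ids} is (ii).  Moreover
$$\pi(\{ a, b, c \})
= \lim_t \varphi(a) \varphi(b)^* \varphi(c) \varphi(e_t)^*
= \varphi(a) \varphi(b)^* \pi(c) = \pi(a) \pi(b)^* \pi(c) .$$
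The third expression shows that the closed subspace $\pi(A)$ is a
left ideal of $Z Z^*$, and the fourth that $\pi$ is a triple
morphism.
\end{proof}

\noindent {\bf Remarks.}  (1) The triple product on $A$ does not
depend on $Z$ or $\varphi$.  Indeed, if $\sigma$ is a surjective
complete isometry between TRO's, choose $c$ in \eqref{key} so that
the right side vanishes.  This shows that $\sigma$ is a triple
morphism, a result attributed in \cite{B} to Hamana and Ruan.

(2) The proof gives (ii) for every r.c.a.i.  Also, the proof of
Proposition \ref{tro} only uses that $\sigma$ is isometric on
$2 \times 2$ matrices.

\section{The left ideal envelope}

If $X$ is not a TRO then $a y^* b - c$ need not lie in $X$, and
cannot be put in the corner of our matrix.  We can still use Lemma
\ref{bord} to make $F$ and $G$ agree on longer and longer products.
(The successive enlargements have an analogue in the dilations of
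\cite{DM}.)

\begin{lemma} \label{iter}
Let $X$ be a subspace of $B(H)$, let $\sigma : X \rightarrow B(K)$ be
a linear complete isometry, and let $T \subset B(H) \oplus B(K)$ be
the TRO generated by the graph of $\sigma$.  For every $n$ and
$w \in M_n(X)$ there are contractive functionals $F$ on $M_n(B(H))$
and $G$ on $M_n(B(K))$ such that $F(w) = \Vert w \Vert$, and
$F(z) = G(z')$ for all $(z,z') \in M_n(T)$.
\end{lemma}

\begin{proof}
Identify $X$ with the graph in $C = B(H) \oplus B(K)$; this does not
change its matrix norms.  View functionals $F, G$ as above as
functionals on $M_n(C)$, through the first and second coordinates
respectively.  For a subspace $Y$ with $X \subset Y \subset C$, and
$w \in M_n(X)$, let $S(w,Y)$ be the weak* compact set of such pairs
$(F,G)$ with $F(w) = \Vert w \Vert$ and $F = G$ on $M_n(Y)$.  Call
$Y$ {\em good} if $S(w,Y)$ is nonempty for all $n$ and $w$.  By the
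Hahn-Banach theorem $X$ is good, and by compactness the union of a
chain of good subspaces is good.  So there is a maximal good subspace
$Y$, and it is closed.  We must show that $T \subset Y$.

Fix $a, b \in X$, and put
$Y' = \{ y_1 + a y_2^* b : y_1, y_2 \in Y \}$.  Given
$w \in M_n(X)$, form the matrix $x \in M_{2n}(X)$ of Lemma \ref{bord}
from $w$, $a_n = a \otimes I_n$ and $b_n = b \otimes I_n$.  Choose
$(F,G) \in S(x,Y)$, so that $G(x) = F(x) = \Vert x \Vert$, and define
$$F_\eps(z) = F(z \oplus 0) , \quad G_\eps(z) = G(z \oplus 0) ,
\qquad z \in M_n(C) .$$
These functionals agree on $M_n(Y)$.  By \eqref{b1} they also agree
at $a_n y^* b_n$ for every $y \in M_n(Y)$, and hence on $M_n(Y')$.
By \eqref{b2}, $F_\eps(w) \rightarrow \Vert w \Vert$ as
$\eps \rightarrow 0$.  So any weak* cluster point of
$(F_\eps, G_\eps)$ as $\eps \rightarrow 0$ lies in $S(w,Y')$.  Thus
$Y'$ is good, and $Y' = Y$ by maximality.

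We have shown that $a y^* b \in Y$ whenever $a, b \in X$ and
$y \in Y$.  By induction $Y$ contains all products
$x_1 x_2^* x_3 \cdots x_{2k}^* x_{2k+1}$ with $x_i \in X$, and $T$ is
the closed span of these.
\end{proof}

For the rest of this section $B$ is an operator algebra with
r.c.a.i.\ $(f_t)$.  A {\em cover} of $B$ is a $C^*$-algebra $E$
generated by a completely isometrically isomorphic copy of $B$.  Let
$J$ be the TRO generated by $B$ in $E$.  By Lemma \ref{star},
$z f_t^* \rightarrow z$ for $z \in J$, so that $J \subset J J^*$.
Hence $E = J J^*$, and $J$ is a left ideal of $E$.  These ideals $J$
are the {\em left ideal extensions} of $B$ in the sense of \cite{B}.
The {\em left ideal envelope} $\Je(B)$ is a left ideal extension onto
which every other one maps by an ideal homomorphism fixing $B$.  This
property determines it up to isomorphism, and its cover is written
$\E(B)$.

As usual, a two-sided ideal $I$ of a cover $E$ is a {\em boundary
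ideal} if the quotient map $E \rightarrow E/I$ is completely
isometric on $B$.  We call $E$ {\em reduced} if it has no nonzero
boundary ideal.  Reduced covers exist.  Indeed the closed union of a
chain of boundary ideals $I_\alpha$ is a boundary ideal, since its
quotient norms are the infima of those of the $I_\alpha$.  So any
cover has a maximal boundary ideal, and the quotient by this ideal is
reduced.

\begin{theorem} \label{env}
Let $E \subset B(H)$ be a reduced cover of $B$, and let
$\sigma : B \rightarrow B(K)$ be a linear complete isometry.  Then
\eqref{key} holds with $X = B$.  Also, there is a $*$-homomorphism
$\theta$ from the $C^*$-algebra generated by $\sigma(B) \sigma(B)^*$
onto $E$, with $\theta(\sigma(a) \sigma(b)^*) = a b^*$ for
$a, b \in B$.
\end{theorem}

\begin{proof}
Let $T$ be as in Lemma \ref{iter}, and let $D = T T^*$.  This is the
$C^*$-algebra generated by the pairs
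$(a b^*, \sigma(a) \sigma(b)^*)$.  By Lemma \ref{star} its first
coordinate projection is onto $E$, so
$I = \{ p \in E : (p,0) \in D \}$ is an ideal of $E$.

Let $w \in M_n(B)$ and $p \in M_n(I)$, and take $F, G$ for $w$ as in
Lemma \ref{iter}.  Multiplying entrywise, we have
$(p f_t, 0) = (p,0) (f_t, \sigma(f_t)) \in M_n(T)$, so that
$F(p f_t) = 0$.  Therefore
$$\Vert w - p \Vert \geq | F((w - p) f_t) | = | F(w f_t) |
\rightarrow \Vert w \Vert .$$
Thus $I$ is a boundary ideal, and so $I = 0$.

It follows that the second coordinate projection is one-to-one on
$D$.  Its inverse, followed by the first coordinate projection, is
the required $\theta$.  For $(z,z') \in T$ we have
$z z^* = \theta(z' (z')^*)$, whence
$\Vert z \Vert \leq \Vert z' \Vert$.  This includes \eqref{key}.
\end{proof}

\begin{corollary} \label{exist}
The left ideal envelope of $B$ exists, and every reduced cover of $B$
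is isomorphic to $\E(B)$.  If $B$ is a left ideal of a
$C^*$-algebra, then $\Je(B) = B$ and $\E(B) = B B^*$.
\end{corollary}

\begin{proof}
Let $E$ be reduced, and let $\sigma$ be the embedding of $B$ in any
other cover $E'$.  By Lemma \ref{star}, the map $\theta$ of Theorem
\ref{env} is defined on all of $E'$, and
$\theta(\sigma(a)) = \lim_t a f_t^* = a$.  This is the defining
property of the envelope.  If $B$ is a left ideal and $I$ is a
boundary ideal of $B B^*$, then $I B \subset I \cap B = 0$.  Hence
$I B B^* = 0$ and $I = 0$.
\end{proof}

\section{The Banach-Stone theorem}

The following statement contains the four cases of \cite[\S 3]{B},
namely Theorems 3.1, 3.2 and 3.5 there, and the general case which
is left there to the reader.  We regard $B \subset \Je(B) \subset
\E(B)$, and identify $B^{**}$ and $\Je(B)^{**}$ with the weak*
closures of $B$ and $\Je(B)$ in the von Neumann algebra $\E(B)^{**}$.

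\begin{theorem}[Blecher] \label{BS}
Let $\varphi : A \rightarrow B$ be a surjective linear complete
isometry between operator algebras with r.c.a.i.  There is a partial
isometry $u \in B^{**}$ such that $B u^*$ is a closed subalgebra of
$\E(B)$, the map $\pi = \varphi(\cdot) u^*$ is a completely isometric
homomorphism of $A$ onto $B u^*$, and $\varphi = \pi(\cdot) u$.  The
initial projection $f = u^* u$ is the weak* limit of every r.c.a.i.\
of $B$, and is a right identity of $B^{**}$ and of $\Je(B)^{**}$.
Furthermore:
\begin{itemize}
\item [(a)] If $A$ has a right identity $e$ of norm $1$, then one may
take $u = \varphi(e) \in B$.  In this case $f \in B$,
$u^* B \subset B$, and $u u^*$ is a right identity of $B u^*$ of norm
$1$.
\item [(b)] If $A$ and $B$ are left ideals of $C^*$-algebras, then
$J_1 = B u^*$ is a left ideal of $B B^*$ with $J_1 J_1^* = B B^*$,
and $\pi$ is an ideal homomorphism.
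\item [(c)] If in {\rm (a)} $B$ is a left ideal of a $C^*$-algebra
$C$, then $B u^* = C u^* = C u u^*$.
\end{itemize}

Conversely, let $u$ be a partial isometry in a $C^*$-algebra
containing $B$, with $b u^* u = b$ for all $b \in B$, and with
$B u^* B \subset B$ (as happens if $u^* B \subset B$).  Then $B u^*$
is an operator algebra, with right identity $u u^*$ if $u \in B$.
For every completely isometric homomorphism $\pi$ of $A$ onto
$B u^*$, the map $\pi(\cdot) u$ is a complete isometry of $A$ onto
$B$.
\end{theorem}

\begin{proof}
Represent $A$ as a subalgebra of $B(K)$, with r.c.a.i.\ $(e_t)$.  By
Theorem \ref{env} and Corollary \ref{exist}, $\sigma = \varphi^{-1}$
satisfies \eqref{key} in $\E(B)$.  So Proposition \ref{pi} gives a
completely isometric homomorphism $\pi : A \rightarrow \E(B)$.  Let
$u \in B^{**}$ be a weak* cluster point of $(\varphi(e_t))$.  From
$\varphi(a) \varphi(e_t)^* \rightarrow \pi(a)$ and
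$\pi(a) \varphi(e_t) = \varphi(a e_t) \rightarrow \varphi(a)$ we get
$$\pi(a) = \varphi(a) u^* , \qquad \varphi(a) = \pi(a) u .$$
Thus $\pi(A) = B u^*$, and $b u^* u = b$ for $b \in B$.  The latter
identity extends to $b \in \Je(B)^{**}$.  Taking $b = u$ shows that
$u$ is a partial isometry.  If $g$ is a weak* cluster point of a
r.c.a.i.\ of $B$, then Lemma \ref{star} gives $b g^* = b$ for
$b \in B$, and hence for $b = u$.  So $f g^* = f$, and
$f = g f = g \in B^{**}$.

(a) Take $e_t = e$.  Then $u = \varphi(e)$ and
$f \in \E(B) \cap B^{**} = B$.  For $b \in B$ we have
$u^* b = f u^* b = \pi(\varphi^{-1}(f)) \, b$, which lies in $B$ by
\eqref{ids}.  Also $u u^* = \pi(e)$.

(b) By Corollary \ref{exist}, $\E(B) = B B^*$.  The proof of Theorem
\ref{main} shows that $J_1$ is a left ideal of $B B^*$, and
$J_1 J_1^* = B B^*$ by \eqref{ids}.  Choose the representation of $A$
above to come from a faithful representation of $A A^*$.  Then the
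$*$-homomorphism $\theta$ of Theorem \ref{env} is defined on $A A^*$,
and $\theta(a) = \lim_t \theta(a e_t^*) =
\lim_t \varphi(a) \varphi(e_t)^* = \pi(a)$.

(c) Here $B = C f$, so that $B u^* = C u^*$.  Moreover
$C u^* = C u^* u u^* \subset C u u^* \subset C u^*$.

For the converse, right multiplication by $u^*$ and by $u$ are
mutually inverse complete contractions between $B$ and
$\{ b u^* : b \in B \}$.  The latter space is therefore closed.  It
is an algebra because $B u^* B \subset B$, and
$(b u^*) u u^* = b u^*$.
\end{proof}

\noindent {\bf Remarks.}  (1) If $B$ is a left ideal of a
$C^*$-algebra, then \eqref{key} is already given by Proposition
\ref{tro}.  So in this case the factorization
$\varphi = \pi(\cdot) u$, with $\pi$ a homomorphism and a triple
morphism onto a left ideal, needs only \S 2.

(2) If $\varphi$ carries some r.c.a.i.\ of $A$ to a r.c.a.i.\ of $B$,
then $u = f$, so that $\varphi = \pi$ is a homomorphism.  This
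recovers the nontrivial direction of \cite[Corollaries 3.3 and
3.6]{B}.

\end{document}
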